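# One colour at a time: a short proof of the simplicity criterion for universal groups of right-angled buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bossaert–De Medts simplicity criterion for universal groups of right-angled buildings with arbitrary local groups. The main observation is that an automorphism fixing a chamber can be carried out one colour type at a time. This replaces the induction on the rank in the earlier proof. The same tools prove their criteria for primitivity, local compactness and compact generation, and also their conjecture on compact generation.

## 1. Introduction

Let $\Delta$ be a right-angled building over a finite index set $I$, viewed as a set of chambers. Its *diagram* is the graph on $I$ in which $i$ and $j$ are *neighbours* if $m_{ij}=\infty$. Put $i^\perp=\{j: m_{ij}=2\}$, and write $P_i(c)$ for the $i$-panel of a chamber $c$. Adjacent chambers are distinct, and automorphisms preserve types.

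Let $X_i$ $(i\in I)$ be possibly infinite sets with $|X_i|\ge2$. A (legal) *colouring* is a family $\lambda=(\lambda_i)$ of maps $\lambda_i:\Delta\to X_i$ such that $\lambda_i$ is bijective on every $i$-panel and constant on every other panel. Fix a colouring $\lambda$ and arbitrary groups $F_i\le \operatorname{Sym}(X_i)$.

The *local action* of an automorphism $g$ at an $i$-panel $P$ is the permutation $\sigma(g,P)$ of $X_i$ defined by
$$\lambda_i(gc)=\sigma(g,P)\,\lambda_i(c)\qquad(c\in P).$$
The *universal group* $U$ consists of the automorphisms whose local actions at $i$-panels lie in $F_i$, for all $i$. For a permutation group $G$, let $G^+$ be the normal subgroup generated by its point stabilisers.

Our main subject is the simplicity criterion [BD1, Theorem 5.7].

**Theorem A.** *Suppose that the diagram is connected, $|I|\ge 2$, and $|X_i|\ge3$ for all $i$. Then $U$ is abstractly simple if and only if $F_i=F_i^+$ for all $i$ and $F_i$ is transitive for all $i$ in some vertex cover of the diagram.*

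We also prove the other results announced in the abstract of [BD1]. Primitive actions are understood to be transitive, and permutation groups carry the topology of pointwise convergence.

**Theorem B.** *Let $J\subsetneq I$. Then $U$ is primitive on the $J$-residues if and only if*

1. *$J=I\setminus\{k\}$ for some $k$;*
2. *$F_k$ is primitive, and is non-regular if $k$ has a neighbour;*
3. *$F_i$ is transitive for every neighbour $i$ of $k$.*

**Theorem C.** *Suppose that the diagram has no isolated node.*

1. *The following are equivalent: $U$ is locally compact; all point stabilisers in all $F_i$ are compact; all chamber stabilisers in $U$ are compact.*
2. *If these conditions hold, then $U$ is compactly generated if and only if every $F_i$ is compactly generated and has finitely many orbits.*

Theorem B is [BD1, Theorem 6.6], corrected for isolated $k$, where $F_k$ may be regular of prime degree. Theorem C covers Proposition 3.11, Theorems 4.7 and 4.8, and Conjecture 4.10 of [BD1]. Isolated nodes are discussed at the end of Section 5.

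### Previous work

For trees, these results go back to Tits [T], Burger–Mozes [BM] and Smith [Sm]. Caprace [C] proved Theorem A for $F_i=\operatorname{Sym}(X_i)$. De Medts, Silva and Struyve [DSS] simplified his proof and treated finite transitive groups $F_i=F_i^+$.

The simplest proof of the full Theorem A known to us is that of [BD1], which determines when $U=U^+$ and then invokes the proof in [DSS]. The sequel [BD2] restates the theorem with the extra hypothesis that not all $F_i$ act freely. We do not need that hypothesis. Conjecture 4.10 was proved in [BD1] in rank two, by an argument of Reid, and when all $F_i^+$ are compactly generated.

### What is new

The principal new step is the factorisation in Proposition 5. Altogether, three parts of the earlier proof are replaced.

| Task | Earlier proof | This paper |
|---|---|---|
| Reaching all chamber stabilisers | Induction on the rank, from Tits's theorem for trees, with an extension theorem for residues [DSS] | A telescoping product (Proposition 5) |
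| Extending a local permutation | A sphere-by-sphere construction [BD1, Proposition 3.8] | Recolouring and cutting (Lemma 4) |
| Necessity of the vertex cover | Implosions of buildings [BD1, Propositions 5.1 and 5.3] | A homomorphism to $\mathbb Z$ (via Lemma 8) |

We use no projections, parallelism, convexity or closing-squares lemmas, and no earlier simplicity theorem. To our knowledge, the general case of Conjecture 4.10 is also new.

### Background used

Apart from elementary facts about permutation groups and their topology, we assume only the following.

- A building is connected. In a residue of type $\{i,j\}$ with $m_{ij}=2$, every $i$-panel meets every $j$-panel. A gallery of positive length and reduced type has distinct ends [R, Chapter 3].
- In a right-angled Coxeter group, a non-reduced word can be changed, by swapping adjacent commuting letters, into one with two equal adjacent letters [R, Chapter 2].
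- For an amalgam $G=A*_CB$, the graph with vertex set $G/A\sqcup G/B$ and edges $gC$ joining $gA$ to $gB$ is a tree [Se, I.4.1].

## 2. Recolouring and wings

This section reproves the known facts that we need. The graph product model is due to Davis [D], and Lemma 1 is essentially [DSS, Proposition 2.44]. Wings come from [C], and the trees $T_i$ are the tree-wall trees of [DSS].

Give each $X_i$ a group structure, unrelated to $F_i$. Let $\Gamma$ be the free product of the $X_i$ modulo the relations $[X_i,X_j]=1$ for $m_{ij}=2$.

Every colouring $\mu$ defines a right action of $X_i$ on $\Delta$: let $cx$ be the chamber of $P_i(c)$ with $\mu_i(cx)=\mu_i(c)x$. If $m_{ij}=2$, then $(\mu_i,\mu_j)$ identifies each $\{i,j\}$-residue with $X_i\times X_j$, so the actions of $X_i$ and $X_j$ commute. Thus $\Gamma$ acts on $\Delta$, transitively by connectedness.

This action is free. Indeed, a shortest expression of $\gamma\ne1$ as a product of elements of the $X_i$ has reduced type, since otherwise two factors could be merged. It therefore traces a gallery of reduced type from $c$ to $c\gamma$, so $c\gamma\ne c$.

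**Lemma 1 (recolouring).** *Let $\mu$ be a colouring, and let $\mu(c)=\lambda(d)$. There is a unique automorphism $g$ with $gc=d$ and $\lambda\circ g=\mu$.*

*Proof.* Such a $g$ intertwines the actions defined by $\mu$ and $\lambda$, so it must be given by $g(c\cdot_\mu\gamma)=d\cdot_\lambda\gamma$. Conversely, this formula defines a bijection that maps $i$-panels onto $i$-panels. The equality $\lambda(ge)=\mu(e)$ holds for $e=c$ and passes from $e$ to $e\cdot_\mu x$ for every $x\in X_i$, so it holds everywhere. ∎

Taking $\mu=(f_i\circ\lambda_i)_{i\in I}$ gives the following.

**Corollary 2.** *If $f_i\in F_i$ and $\lambda_i(d)=f_i\lambda_i(c)$ for all $i$, then some $g\in U$ maps $c$ to $d$ and has local action $f_i$ at every $i$-panel. In particular, the stabiliser of an $i$-panel induces all of $F_i$ on it. Two chambers lie in the same $U$-orbit exactly when their $i$-colours lie in the same $F_i$-orbit for all $i$.*

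From now on, $\Gamma$ acts through $\lambda$. The subgroup $\Gamma_J=\langle X_j:j\in J\rangle$ is a retract of $\Gamma$, by killing the other factors. Hence it has the analogous presentation, and $\Gamma_J\cap\Gamma_K=\Gamma_{J\cap K}$. The $J$-residue of $c$ is $c\Gamma_J$. Put
$$R_i(c)=c\,\Gamma_{I\setminus\{i\}},\qquad H_i(c)=c\,\Gamma_{\{i\}\cup i^\perp},\qquad E_i(c)=c\,\Gamma_{i^\perp}.$$
We call the $H_i(c)$ *walls*. The presentation of $\Gamma$ shows that
$$\Gamma=\Gamma_{I\setminus\{i\}}*_{\Gamma_{i^\perp}}(X_i\times\Gamma_{i^\perp}).$$
So the residues $R_i(c)$ and $H_i(c)$ are the vertices of a tree $T_i$, in which the edge $E_i(c)$ joins $R_i(c)$ to $H_i(c)$. The edges at $H_i(c)$ are the $E_i(p)$ with $p\in P_i(c)$, and these are distinct. Automorphisms of $\Delta$ act on $T_i$.

A *branch* at a vertex $v$ is a component of $T_i-v$. The *wing* $W_i(c)$ consists of the chambers $d$ for which $R_i(d)$ and $R_i(c)$ lie in the same branch at $H_i(c)$. Thus $R_i(c)\subseteq W_i(c)$, and $gW_i(c)=W_i(gc)$ for every automorphism $g$.

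**Lemma 3.**

(a) *The wings $W_i(p)$ with $p\in P_i(c)$ partition $\Delta$.*

(b) *A panel that meets both $W_i(c)$ and its complement is an $i$-panel in $H_i(c)$. It meets $W_i(c)$ in a single chamber, which lies in $E_i(c)$.*

(c) *If $i$ and $j$ are neighbours, then $W_i(c)\cup W_j(c)=\Delta$. Hence $W_j(d)\subseteq W_i(c)$ whenever $d$ is $j$-adjacent to $c$.*

*Proof.* (a) These wings correspond to the branches at $H_i(c)$.

(b) A panel of type other than $i$ lies in a single $R_i(d)$. For an $i$-panel $P$, the $R_i(p)$ with $p\in P$ are the vertices next to the wall containing $P$. They lie in one branch at $H_i(c)$ unless that wall is $H_i(c)$. In that case, $p\in W_i(c)$ exactly when $E_i(p)=E_i(c)$.

(c) By (b), a step leaving $W_i(c)$ ends in $H_i(c)\subseteq R_j(c)\subseteq W_j(c)$. The same holds with $i$ and $j$ exchanged. So the union is closed under adjacency and equals $\Delta$. The last assertion follows from (a). ∎

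Membership in $U$ is a condition on individual panels, which gives a gluing principle:

> (G) A permutation of $\Delta$ that agrees on each panel with some element of $U$ belongs to $U$.

A permutation is *supported in* a set if it fixes every point outside that set.

**Lemma 4 (cutting).**

(a) *Suppose that $g\in U$ fixes $c$ and that $\lambda_j\circ g=\lambda_j$ for all $j\ne i$. Then $g=g'g''$, where $g',g''\in U$ are supported in $W_i(c)$ and in its complement, respectively.*

(b) *If $f\in F_i$ fixes $\lambda_i(c)$, then some element of $U$ fixes $W_i(c)$ pointwise and has local action $f$ at $P_i(c)$.*

*Proof.* (a) The element $g$ commutes with the action of $X_j$ for each $j\neq i$, so it fixes $R_i(c)\supseteq E_i(c)$ pointwise. It also stabilises $W_i(c)$. Let $g'$ equal $g$ on $W_i(c)$ and the identity elsewhere. By Lemma 3(b), $g'$ agrees on each panel with $g$ or with the identity, so $g'\in U$ by (G). Put $g''=g'^{-1}g$.

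(b) Corollary 2 gives $g\in U$ fixing $c$, with local action $f$ at all $i$-panels and trivial local action at all other panels. Take $g''$ from (a). ∎

## 3. Simplicity

### 3.1 Normal subgroups

The definition of a colouring imposes no relation between the different maps $\lambda_i$. We may therefore mix the components of two colourings.

**Proposition 5.** *Suppose that the diagram has no isolated node. Every $g\in U$ that fixes a chamber is a product of $2|I|$ elements of $U$, each supported in a wing.*

*Proof.* Let $gc=c$ and $I=\{1,\dots,r\}$. For $0\le k\le r$, Lemma 1 gives an automorphism $g_k$ fixing $c$ with
$$\lambda\circ g_k=(\lambda_1\circ g,\ \dots,\ \lambda_k\circ g,\ \lambda_{k+1},\ \dots,\ \lambda_r).$$
Each local action of $g_k$ is trivial or is a local action of $g$, so $g_k\in U$. Uniqueness gives $g_0=1$ and $g_r=g$. Therefore
$$g=(g_rg_{r-1}^{-1})\cdots(g_2g_1^{-1})(g_1g_0^{-1}).$$
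The factor $g_kg_{k-1}^{-1}$ fixes $c$ and preserves $\lambda_j$ for all $j\ne k$. Cut it in two by Lemma 4(a). Both pieces are supported in wings, because the complement of a wing lies in a wing by Lemma 3(c). ∎

The next proof ends with Tits's commutator trick [T]. The element $t$ is a product of two flips, as in the double skewering argument of Caprace–Sageev [CS]. See Lazarovich [L] for related simplicity results for cube complexes.

**Proposition 6.** *Under the hypotheses of Theorem A, every normal subgroup $N\ne1$ of $U$ contains all elements of $U$ that are supported in a wing. Consequently, $N\supseteq U^+$.*

*Proof.* Call a set $A\subseteq\Delta$ *displaceable* if $nA\cap A=\emptyset$ for some $n\in N$. Subsets and $U$-translates of displaceable sets are displaceable.

*Step 1: some wing is displaceable.* Choose $n\in N$ and $c$ with $nc\ne c$. Since $\bigcap_iE_i(c)=\{c\}$, there is an $i$ for which $n$ moves the edge $E_i(c)$ of $T_i$. Put $H=H_i(c)$. If $nH=H$, then $n$ maps some branch at $H$ to a different one, and we are done.

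Otherwise, since there are at least three branches at $H$, one of them, say $Z$, contains neither $nH$ nor $n^{-1}H$. The subtree $Z\cup\{H\}$ misses $nH$, so it lies in one branch at $nH$. That branch is not $nZ$, because $H\notin nZ$. Hence $Z\cap nZ=\emptyset$, and the corresponding wing is displaceable.

*Step 2: every wing is displaceable.* Let $W_i(c)$ be displaceable, and let $W_j(d)$ be any wing. Choose a walk $i=i_0,i_1,\dots,i_m=j$ in the diagram such that every node occurs at least twice among $i_1,\dots,i_m$. For any gallery $c=c_0,\dots,c_m$ of type $i_1\cdots i_m$, Lemma 3(c) gives
$$W_i(c)\supseteq W_{i_1}(c_1)\supseteq\dots\supseteq W_j(c_m).$$
A step of type $k$ can replace the $k$-colour by any different one, and leaves the other colours unchanged. As $|X_k|\ge3$, any prescribed number $\ge2$ of such replacements can lead from any colour to any colour. So we can arrange that $\lambda(c_m)=\lambda(d)$. Then $W_j(d)$ is a $U$-translate of $W_j(c_m)$, by Corollary 2.

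By Lemma 3(c), the complement of every wing is now displaceable too.

*Step 3: the commutator.* Let $g\in U$ be supported in a wing $A$. Let $B$ and $C$ be two further wings in the partition of Lemma 3(a). Choose $n_B,n_C\in N$ with
$$n_B(\Delta\setminus B)\subseteq B,\qquad n_C(\Delta\setminus C)\subseteq C.$$
Then $t=n_Bn_C\in N$ maps $A\cup B$ into $B$. So $t^kA\cap A=\emptyset$ for $k\ge1$, and the wings $t^kA$ are pairwise disjoint.

Let $h$ be the permutation equal to $t^kgt^{-k}$ on $t^kA$ for each $k\ge0$, and to the identity elsewhere. A panel not contained in $t^kA$ has at most one chamber there, by Lemma 3(b), so $t^kgt^{-k}$ fixes it pointwise. Thus $h$ agrees on each panel with some $t^kgt^{-k}$ or with the identity, and $h\in U$ by (G). Finally, $h=g\cdot tht^{-1}$, whence
$$g=(hth^{-1})\,t^{-1}\in N.$$
Proposition 5 now gives $U^+\subseteq N$. ∎

### 3.2 Two obstructions

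The first obstruction is a variant of [BD1, Lemma 3.16].

**Lemma 7.** *For $g\in U$, the coset $\theta_i(g)=\sigma(g,P)F_i^+$ does not depend on the $i$-panel $P$. The map $\theta_i:U\to F_i/F_i^+$ is a surjective homomorphism.*

*Proof.* If $c$ and $d$ are $j$-adjacent with $j\ne i$, then $\lambda_i(c)=\lambda_i(d)$ and $\lambda_i(gc)=\lambda_i(gd)$. The local actions at $P_i(c)$ and $P_i(d)$ thus agree at a point, so they are congruent modulo $F_i^+$. Independence follows by connectedness. The rest follows from $\sigma(gh,P)=\sigma(g,hP)\sigma(h,P)$ and Corollary 2. ∎

The second obstruction is a discrete line integral $\int a\,db$.

**Lemma 8.** *Let $i$ and $j$ be neighbours. Let $a:X_i\to\mathbb Z$ and $b:X_j\to\mathbb Z$ be non-constant, and view them as functions on $\Delta$ through $\lambda$. There is a function $\eta:\Delta\to\mathbb Z$, constant on each $R_j(c)$, such that*
$$\eta(d)-\eta(c)=a(c)\bigl(b(d)-b(c)\bigr)\qquad\text{for all adjacent }c,d.\tag{1}$$
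*Moreover, there are two chambers with identical colours and different values of $\eta$.*

*Proof.* The function $a$ is constant on each $H_j(c)$, and $b$ is constant on each $R_j(c)$. So $ab$ is a function on the edges of $T_j$. Since $T_j$ is a tree, there is an integer-valued function $\eta$ on its vertices with
$$\eta(R_j(c))-\eta(H_j(c))=a(c)b(c).$$
Put $\eta(c)=\eta(R_j(c))$. For $j$-adjacent chambers, (1) follows by subtraction. For other adjacent chambers, both sides vanish.

Choose colours with $a(x)\ne a(x')$ and $b(y)\ne b(y')$. Take a gallery of type $jiji$ with successive $(i,j)$-colours
$$(x,y),\ (x,y'),\ (x',y'),\ (x',y),\ (x,y).$$
Its ends have identical colours, and along it $\eta$ changes by $(a(x)-a(x'))(b(y')-b(y))\ne0$. ∎

### 3.3 Proof of Theorem A

*Necessity.* Let $U$ be simple. Suppose that $F_i$ and $F_j$ are both intransitive for two neighbours $i,j$. In Lemma 8, let $a$ and $b$ be indicator functions of orbits. They are $U$-invariant on $\Delta$, so (1) and connectedness show that
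$$\chi(g)=\eta(gc)-\eta(c)$$
is independent of $c$. Hence $\chi:U\to\mathbb Z$ is a homomorphism. It is non-zero by Lemma 8 and Corollary 2, so $U$ has an infinite cyclic quotient, a contradiction. The indices of the transitive local groups therefore form a vertex cover.

By Lemmas 8 and 1, there is a non-trivial automorphism preserving all colours. It lies in $\ker\theta_i$ for every $i$. So each $\theta_i$ is trivial, and $F_i=F_i^+$.

*Sufficiency.* Let $V$ be the given vertex cover. It is non-empty, so $U\ne1$. By Proposition 6, it suffices to show that $U=U^+$.

An element of $F_i$ that fixes a colour is induced on any given $i$-panel by an element of $U$ that fixes a chamber. Since $F_i=F_i^+$, we obtain:

> (∗) Two $i$-adjacent chambers whose $i$-colours lie in the same $F_i$-orbit lie in the same $U^+$-orbit.

Fix $c$ and put $R=c\,\Gamma_{I\setminus V}$. A step leaving $R$ has its type in $V$, so it ends in $U^+R$ by (∗). Thus $U^+R$ is closed under adjacency and equals $\Delta$.

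Given $g\in U$, choose $u\in U^+$ with $ugc\in R$. Since $V$ is a vertex cover, $\Gamma_{I\setminus V}$ is the direct product of the $X_i$ with $i\notin V$. So we can go from $c$ to $ugc$ changing each colour at most once. Each change stays within an $F_i$-orbit, because $ug\in U$. By (∗), $ugc\in U^+c$. Since $U^+$ contains the stabiliser of $c$, it follows that $g\in U^+$. ∎

## 4. Primitivity: proof of Theorem B

If $J\subsetneq K\subsetneq I$, the $K$-residues give a non-trivial block system. So assume $J=I\setminus\{k\}$. The $J$-residues are then the $R_k(c)$, and each has a well-defined $k$-colour.

If $k$ is isolated, then $T_k$ is a star, and $\lambda_k$ identifies the group induced on the $J$-residues with $F_k$. This proves the theorem in that case. Assume now that $k$ has a neighbour.

*Necessity.* Suppose that the action is primitive. Its transitivity forces $F_k$ to be transitive. Any non-empty $U$-invariant set $\mathcal E$ of $k$-adjacent pairs of chambers generates an invariant equivalence relation on the $J$-residues, which must be universal. So a function on the $J$-residues that agrees across every pair in $\mathcal E$ is constant.

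- Suppose that $F_k$ has a non-trivial block system. Let $\mathcal E$ consist of the pairs whose $k$-colours lie in the same block. The block of the $k$-colour is a non-constant function that agrees across $\mathcal E$, a contradiction.
- Suppose that $F_i$ is intransitive for a neighbour $i$ of $k$. Apply Lemma 8 with $j=k$, with $a$ the indicator of an $F_i$-orbit, and with any non-constant $b$. Let $\mathcal E$ consist of the pairs on which $a=0$. By (1), the non-constant function $\eta$ agrees across $\mathcal E$, a contradiction.
- Suppose that $F_k$ is regular. Then $\lambda_k(gc)=\theta_k(g)\lambda_k(c)$ by Lemma 7, so having the same $k$-colour is an invariant relation on $J$-residues. It is not universal, and by Lemma 8 with $j=k$ it is not equality. This is again a contradiction.

*Sufficiency.* We follow the idea of [Sm] and [BD1], with Lemma 4 supplying the required automorphism. The action is transitive, because $F_k$ is transitive and $T_k$ is connected. Let $\approx$ be an invariant equivalence relation, and let $R\approx R'$ with $R\ne R'$.

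Let $H$ be the first wall on the path from $R$ to $R'$ in $T_k$, and let $P$ be a $k$-panel in $H$. Then $R=R_k(c)$ and $R'\subseteq W_k(c')$ for distinct $c,c'\in P$.

Some $f\in F_k$ fixes $\lambda_k(c')$ and moves $\lambda_k(c)$. Otherwise the stabilisers of these two colours, being nested maximal subgroups, would be equal. Having the same stabiliser would then be the universal relation on $X_k$, and $F_k$ would be regular.

By Lemma 4(b), some $g\in U$ fixes $R'$ and acts as $f$ on $P$. Hence
$$R_k(c)\approx R'=gR'\approx R_k(gc),\qquad gc\in P\setminus\{c\}.$$
The stabiliser of $P$ induces the primitive group $F_k$ on $P$. So all vertices of $T_k$ next to $H$ are equivalent.

Let $Y$ be the union of the $k$-walls with this property. It is non-empty, $U$-invariant, and closed under $i$-adjacency for $i\in\{k\}\cup k^\perp$. For every other $i$, the group $F_i$ is transitive, so $i$-adjacent chambers lie in the same $U$-orbit. Thus $Y=\Delta$. Since $T_k$ is connected, $\approx$ is universal. ∎

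## 5. Compactness: proof of Theorem C

*Part 1.* Suppose that $U$ is locally compact, so that some finite $\Phi\subseteq\Delta$ has compact pointwise stabiliser. Fix $x\in X_i$ and a neighbour $j$ of $i$. Take an infinite gallery $c_0,c_1,\dots$ of type $ijij\cdots$ with $\lambda_i(c_{4m})=x$ for all $m$.

The edges $E_i(c_0),E_i(c_1),\dots$ form a ray in $T_i$ starting at $R_i(c_0)$, so the wings $W_i(c_{4m})$ increase and exhaust $\Delta$. Hence $\Phi\subseteq W_i(c)$ for some $c$ with $\lambda_i(c)=x$. By Lemma 4(b), the continuous map $\sigma(\cdot,P_i(c))$ sends the compact pointwise stabiliser of $\Phi\cup\{c\}$ onto $(F_i)_x$. So $(F_i)_x$ is compact.

Next suppose that all $(F_i)_x$ are compact. They have finite orbits, so induction along galleries shows that each $U_c$ has finite orbits. Each $F_i$ is locally compact and hence closed, so $U_c$ is closed in $\operatorname{Sym}(\Delta)$. Therefore $U_c$ is compact. Finally, $U_c$ is open, so its compactness makes $U$ locally compact.

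For Part 2 we use the standard Cayley–Abels graph argument; see [KM].

**Lemma 9.** *Let $G\le\operatorname{Sym}(\Omega)$ have compact point stabilisers, with $|\Omega|\ge2$. Then $G$ is compactly generated with finitely many orbits if and only if $\Omega$ carries a connected $G$-invariant graph with finitely many orbits of edges.*

*Proof.* Let $Q$ be a compact generating set and $o\in\Omega$. Join $o$ to the finite set $Qo$ and to a finite set of orbit representatives, omitting loops, and take all translates of these edges. The component of $o$ is preserved by $Q$, hence by $G$, and meets every orbit. So the graph is connected.

Conversely, let $S$ be a finite set whose translates contain all edges. Then $GS=\Omega$. The set $Q=\{g:gS\cap S\ne\emptyset\}$ is a finite union of cosets of point stabilisers, so it is compact. For $g\in G$, a path from $S$ to $gS$ gives elements $1=g_0,\dots,g_m=g$ with $g_{s-1}S\cap g_sS\ne\emptyset$. Each $g_{s-1}^{-1}g_s$ lies in $Q$, so $Q$ generates $G$. ∎

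*Part 2.* Suppose that each $X_i$ carries a graph $\mathcal G_i$ as in Lemma 9. Join two $i$-adjacent chambers when their $i$-colours form an edge of $\mathcal G_i$. This graph on $\Delta$ is connected and $U$-invariant, and by Corollary 2 it has finitely many orbits of edges. So $U$ is compactly generated.

Conversely, let $Q$ be a compact generating set of $U$, and fix $c$. Choose a gallery from $c$ to each of the finitely many chambers of $Qc$. The $U$-translates of their steps form a graph $\mathcal G$ in which the component of $c$ contains $Uc$.

Let $\mathcal G_i$ be the graph on $X_i$ whose edges are the $F_i$-translates of the colour pairs of the chosen steps of type $i$. It has finitely many orbits of edges, and it contains the colour pair of every $i$-step of $\mathcal G$. By Lemma 9, it remains to show that $\mathcal G_i$ is connected.

Let $1\ne x\in X_i$. Choose a neighbour $j$ of $i$ and $1\ne y\in X_j$. The chamber $d=cxyx^{-1}y^{-1}$ has the same colours as $c$, so $d\in Uc$. By Lemma 3(c),
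$$d\in W_i(cxyx^{-1})\subseteq W_j(cxy)\subseteq W_i(cx).$$
Follow a path in $\mathcal G$ from $c$ to $d$ through the wings $W_i(p)$, $p\in P_i(c)$. By Lemma 3(b), it can pass from $W_i(p)$ to a different wing $W_i(q)$ only by an $i$-step from $E_i(p)$ to $E_i(q)$. The colour pair of that step is $\{\lambda_i(p),\lambda_i(q)\}$. Hence $\mathcal G_i$ contains a path from $\lambda_i(c)$ to $\lambda_i(c)x$. As $x$ was arbitrary, $\mathcal G_i$ is connected. ∎

**Isolated nodes.** An isolated node $k$ gives $\Delta=X_k\times\Delta'$ and $U=F_k\times U'$ as topological groups, where $U'$ is the universal group of $\Delta'$. Splitting off these factors extends two conclusions to every diagram, provided that $U$ is locally compact:

- If all $F_i$ are compactly generated with finitely many orbits, then $U$ is compactly generated [BD1, Theorem 4.8].
- If $U$ is compactly generated, then so are all $F_i$ [BD1, Conjecture 4.10].

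The necessity of compact point stabilisers and of finitely many orbits does require the absence of isolated nodes. This is already clear in rank one, where $U=F_1$ is an arbitrary permutation group.
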